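\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oY}{\overline{\mathcal{Y}}{}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\pF}{{}^p\!F}
\newcommand{\pH}{{}^p\!H}
\newcommand{\ZZ}{\mathbb{Z}}
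\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\av}{\alpha^\vee}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Av}{Av}

\title[Fourier transforms on the loop space of the basic affine space]{Fourier transforms on the loop space of the basic affine space, Schwartz functions, and the Kazhdan-Laumon category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Fourier-Deligne transforms on a category of perverse sheaves on $G((t))/U((t))$, at every congruence level and with no torus equivariance, and we prove that they satisfy the relations of the Weyl group. We deduce that the Braverman-Kazhdan Schwartz space is exactly the span of the trace functions of these sheaves. We then show that standard objects have finite length, and that the full Kazhdan-Laumon category is a full subcategory of the sheaves of level one.
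\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BK}, A. Braverman and D. Kazhdan attached a Schwartz space to the basic affine space $X=G/U$ of a split group over a local field $\cK$. The Weyl group $W$ acts on $L^2(X(\cK))$ by Fourier transforms $\Phi_w$, and they set $\cS=\sum_w\Phi_w(\cS_c)$, where $\cS_c$ consists of the locally constant compactly supported functions. They identified the Iwahori invariants of $\cS$ with Lusztig's periodic module, which also describes the intersection cohomology of semi-infinite Schubert varieties \cite{FFKM}. This suggests that for $\cK=\Fq((t))$ all of $\cS$, together with its $W$-action, comes from perverse sheaves on the loop space of $X$.

A theory of perverse sheaves on the semi-infinite flag variety $G((t))/U((t))T[[t]]$ was developed in \cite{ABBGM} by means of Drinfeld's compactification, following \cite{FFKM} and \cite{BFGM}. The introduction to \cite{ABBGM} raises the problem of defining Fourier functors geometrically. The functors obtained there come from the dual group and the small quantum group, and they act only on Iwahori-monodromic objects. Later developments of the theory, such as \cite{Ga} and \cite{Z}, concern spherical or Iwahori level.

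In this paper we solve this problem at all levels, and we also drop the quotient by $T[[t]]$. Let $G$ be split, semisimple and simply connected. The space $X(\cK)$ is the union of the strata $X(\cO)t^\mu$, where $\mu$ runs over the coweights. The quotient of each stratum by the $n$th congruence subgroup $K_n$ is the set of points of the jet space $J_nX$. Every simple perverse sheaf $\cL$ on $J_nX$ has an intermediate extension $\IC(\mu,\cL)$ to Drinfeld's compactification with level structure. We let $\cP_n$ be the category generated by these under extensions, and we put $\cP=\bigcup_n\cP_n$.

\begin{theorem}\label{thm:A}
For each simple reflection $s$, the Fourier-Deligne transform defines an exact autoequivalence $\sF_s$ of $\cP$, characterized by \eqref{eq:char}, which preserves each $\cP_n$ and commutes with Frobenius. These functors satisfy the relations of $W$ up to natural isomorphism. They therefore define functors $\sF_w$ with $\sF_w\sF_y\cong\sF_{wy}$ for all $w,y\in W$.
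\end{theorem}

An object $A\in\cP$ with a Weil structure has a trace function $f_A$ on $X(\cK)$. No Fourier transform enters the definition of $\cP$ or of $f_A$, so the next result is a purely geometric description of the Schwartz space.

\begin{theorem}\label{thm:B}
The functions $f_A$ for $A\in\cP_n$ lie in $\cS^{K_n}$ and span it, and $f_{\sF_sA}=\Phi_s f_A$. The trace functions of the objects $\IC(\mu,\cL)$ which are pure of weight zero already span $\cS$, and they are permuted by the $\Phi_w$.
\end{theorem}

Let $\Delta_\mu(\cL)$ be the perverse $!$-extension of $\cL\in\Perv(J_nX)$ from the stratum indexed by $\mu$. The closure of this stratum contains infinitely many others, so it is not evident that $\Delta_\mu(\cL)$ belongs to $\cP$. In the setting of \cite{ABBGM} at Iwahori level, this reflects the finite dimensionality of baby Verma modules. We deduce it in general from the $W$-symmetry.

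\begin{theorem}\label{thm:C}
For all $n$, $\mu$ and $\cL$, the sheaf $\Delta_\mu(\cL)$ has finite length and lies in $\cP_n$.
\end{theorem}

In \cite{KL}, Kazhdan and G. Laumon glued $|W|$ copies of $\Perv(X)$ into an abelian category $\cA$. C. Morton-Ferguson \cite{MF} embedded the $B\times T$-equivariant part of $\cA$ into the category of \cite{ABBGM}. He expressed the hope that a general construction of Fourier functors would extend his result to all of $\cA$. We prove that it does. Let $\cP_+\subset\cP_1$ consist of those $A$ for which every $\sF_wA$ is supported on the closure of the stratum $X(\cO)$. Let $\cT\subset\cP_+$ consist of those for which every $\sF_wA$ vanishes on this stratum.

\begin{theorem}\label{thm:D}
There is an equivalence $\cP_+/\cT\cong\cA$ under which the $\sF_w$ correspond to the functors translating the indices of $\cA$. The quotient functor has a fully faithful left adjoint. It identifies $\cA$ with the full subcategory of $\cP_1$ whose objects are the cokernels of maps between finite sums of objects $\sF_w\Delta_0(\cL)$.
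\end{theorem}

The main difficulty is that the rank two bundle along which $\Phi_s$ integrates degenerates on Drinfeld's compactification. We work on $\mathbb{P}^1$ with level structure at $0$, and we take the Fourier transform at $\infty$, where nothing degenerates. Poisson summation shows that this computes the transform at $0$. Fourier transforms are used in a related way for the functional equation of Eisenstein series in \cite{BG}. To prove the braid relations we impose a regular wild character at $\infty$, which turns all the $\sF_s$ into clean transforms on one finite-dimensional variety. The outline of the proof of Theorem \ref{thm:D}, including the cone argument of Section \ref{sec:std}, follows \cite[Sections 5 and 7]{MF}.

We do not address the coherence of the isomorphisms $\sF_w\sF_y\cong\sF_{wy}$, and we do not compare our functors with those coming from the small quantum group.

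\section{Preliminaries}

\subsection{The basic affine space}
Let $q$ be odd and $k=\overline{\mathbb{F}}_q$. Fix a pinning of $G$ over $\Fq$ with Borel subgroup $B=TU$. Let $\Lambda$ be the coroot lattice, let $\omega_j$ be the fundamental weights, and write $\mu_j=\langle\omega_j,\mu\rangle$. We write $\mu\ge\nu$ if $\mu_j\ge\nu_j$ for all $j$. The variety $X$ is the orbit of the tuple of highest weight vectors in the product $\prod_jV_j$ of the fundamental Weyl modules. In its closure $\overline X$ it is the locus where all components $x_j$ are nonzero. The torus acts on the right, scaling $x_j$ by $\omega_j$. We write $J_nY$ for the scheme of $k[t]/t^n$-points of $Y$.

Let $s$ be the reflection in a simple root $\alpha=\alpha_i$, and let $Q$ be the derived group of the corresponding parabolic. Forgetting $x_i$ gives a map $X\to G/Q$. It identifies $X$ with the complement of the zero section in a rank two bundle $\cV\subset G/Q\times V_i$. This bundle has a $G$-invariant symplectic form, and
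\begin{equation}\label{eq:torus}
\langle x\tau,x'\tau\rangle=\alpha(\tau)\langle x,x'\rangle,\qquad \langle x\tau,x's(\tau)\rangle=\langle x,x'\rangle\qquad(\tau\in T).
\end{equation}
Over a non-Archimedean local field with a nontrivial additive character, let $\Phi_s$ be the symplectic Fourier transform along the fibers of $\cV$, for the self-dual measure.

\begin{theorem}[\cite{BK}; see also \cite{GK}]\label{thm:BK}
The $\Phi_s$ generate a unitary action of $W$ on the square integrable functions on the points of $X$.
\end{theorem}

We fix a nontrivial character $\psi$ of $\Fq$. On $\cK=\Fq((t))$, with ring of integers $\cO$, we use the character $a\mapsto\psi(\operatorname{Res}a\,dt/t)$, which has the conductor chosen in \cite{MF}.

\subsection{Perverse sheaves}
Sheaves are $\Ql$-sheaves on stacks over $k$. We fix $\Ql\cong\mathbb{C}$, and hence $q^{1/2}$. Cohomological degrees always refer to the perverse $t$-structure. If $f$ is smooth of relative dimension $d$, put $f^\dagger=f^*[d](\frac d2)$. This functor commutes with intermediate extension. If $f$ is surjective with connected fibers, it is fully faithful on perverse sheaves, with image closed under subquotients \cite[4.2]{BBD}. If $f$ is a fibration in affine spaces, it is fully faithful on derived categories. Its image is then closed under extensions, and membership in the image can be tested over the strata of the target.

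Let $E$ be a symplectic vector bundle. The Fourier-Deligne transform $\FT$ on $E$ is normalized to be $t$-exact and to preserve weights. It is an involution, and it commutes with $*$-pullback and $!$-pushforward along maps of the base \cite[Section 1]{La}. Let $E_1\subset E_2\subset E$ be subbundles, so that $E_1^\perp/E_2^\perp$ is dual to $E_2/E_1$. A complex on $E$ has \emph{type} $E_2/E_1$ if it is supported on $E_2$ and is pulled back from $E_2/E_1$. We write $\red_{E_2/E_1}$ for restriction to $E_2$ followed by $!$-pushforward to $E_2/E_1$. The compatibility of $\FT$ with linear maps gives two facts.
\begin{itemize}
\item[(F1)] $\FT$ takes complexes of type $E_2/E_1$ to complexes of type $E_1^\perp/E_2^\perp$, and induces the Fourier transform between these dual bundles.
\item[(F2)] $\red_{E_1^\perp/E_2^\perp}\circ\FT\cong\FT\circ\red_{E_2/E_1}$ up to a shift and a twist, which are trivial if $E_1=E_2^\perp$.
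\end{itemize}

\begin{lemma}\label{lem:restrict}
Let $i$ be a closed embedding, and let $A,A'$ be perverse, with $i^*A$ in degrees $\le-a$ and $i^!A'$ in degrees $\ge a$. If $a\ge1$, restriction to the open complement is bijective on $\Hom(A,A')$ and injective on $\Ext^1(A,A')$. If $a\ge2$, it is bijective on both.
\end{lemma}
\begin{proof}
The complex $R\!\Hom(i^*A,i^!A')$ lies in degrees $\ge2a$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $F,F'$ be linear functors between essentially small $\Ql$-linear categories with finite-dimensional $\Hom$ spaces. If $F$ and $F'$ are isomorphic on every finite full subcategory, then $F\cong F'$.
\end{lemma}
\begin{proof}
On a finite full subcategory the isomorphisms form a nonempty torsor under an algebraic group, namely the units of the algebra of endomorphisms of $F$. The restriction maps are equivariant. Orbits of closed subgroups, together with the empty set, satisfy the descending chain condition and are stable under intersections, images and preimages. The inverse limit is therefore nonempty by \cite[III, \S7.4, Theorem 1]{Bo}.
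\end{proof}

\section{Perverse sheaves on the loop space}

In this section we define $\cP$. The construction is adapted from \cite[Section 4]{ABBGM}.

\subsection{Drinfeld's compactification}\label{sec:stacks}
Fix $n\ge1$. For $\lambda\in\Lambda$, let $\cY^\lambda$ classify the following triples $(E,\varepsilon,\kappa)$. Here $E$ is a $G$-bundle on $\mathbb{P}^1$, $\varepsilon$ is a trivialization of $E$ modulo $t^n$, and $\kappa=(\kappa_j)$ is a section of $E\times^G\overline X$ over $\mathbb{G}_m$. We require that $\kappa t^{-\lambda}$ extend over $\infty$ with value in $X$. The \emph{defect} at $z\in\mathbb{A}^1$ is the coweight $\df_z$ with $(\df_z)_j=\operatorname{ord}_z\kappa_j$. The total defect is $|\df|=\sum_z\df_z$.

The closed substack $\cY^\lambda_{\ge\nu}$ where $\df_0\ge\nu$ is algebraic: it is open in a Drinfeld compactification with level structure. An upper bound on $|\df|$ defines an open substack of finite type in it. Each sheaf is assumed to be supported on some $\cY_{\ge\nu}^\lambda$. When finitely many sheaves are under discussion we tacitly impose a sufficiently large bound on all poles at $0$. Terms such as ``finite type'' and ``smooth'' refer to the resulting stacks.

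Let $i_\mu:\cY^\lambda_\mu\to\cY^\lambda$ be the stratum $\df_0=\mu$. It is open in $\cY^\lambda_{\ge\mu}$. Let $\cY^{\lambda,\circ}_\mu\subset\cY^\lambda_\mu$ be the open locus with no defect away from $0$. Taking $\kappa t^{-\mu}$ modulo $t^n$ defines
\[\ev:\cY^\lambda_\mu\to J_nX.\]

The parameter $\lambda$ is inessential. Consider a triple over $\mathbb{A}^1_R$ such that $\kappa$ takes values in $X$ over $R((t^{-1}))$. The resulting $U$-torsor over $R((t^{-1}))$ is trivial. Hence the extensions of the triple to a point of $\cY^\lambda$ are parametrized by
\[U((t^{-1}))\big/\,t^{-\lambda}U[[t^{-1}]]t^{\lambda}.\]
The subgroups in the denominator increase as $\lambda$ becomes antidominant, and they exhaust $U((t^{-1}))$. We draw two conclusions.
\begin{itemize}
\item[(H1)] If $\lambda-\lambda'$ is dominant, there is a fibration in affine spaces $h:\cY^\lambda\to\cY^{\lambda'}$, of relative dimension $\langle2\rho,\lambda-\lambda'\rangle$, which does not change the triple over $\mathbb{A}^1$. These maps are compatible with composition.
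\item[(H2)] A family of triples over $\mathbb{A}^1$ as above, with base of finite type, defines a map to $\cY^{\lambda'}$. Two such maps become canonically isomorphic when $\lambda'$ is made sufficiently antidominant.
\end{itemize}
A fiber of $\ev$ on $\cY^{\lambda,\circ}_\mu$ classifies torsors under an iterated extension of the line bundles $\cO_{\mathbb{P}^1}(-\langle\beta,\lambda-\mu\rangle-n)$, $\beta>0$. For $\lambda$ sufficiently antidominant, $\cY^{\lambda,\circ}_\mu\to J_nX$ is thus a gerbe with connected unipotent stabilizers, and pullback along it is an equivalence. In general this map is the composite of such a gerbe with $h$.

\subsection{The category $\cP$}
\begin{defn}
For $\cL\in\Perv(J_nX)$, let $\cL_\mu$ be the intermediate extension of $\ev^\dagger\cL$ from $\cY^{\lambda,\circ}_\mu$ to $\cY^\lambda_\mu$. Put
\[\IC(\mu,\cL)=i_{\mu!*}\cL_\mu,\qquad\Delta_\mu(\cL)=\pH^0(i_{\mu!}\cL_\mu).\]
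For simple $\cL$ we call $\IC(\mu,\cL)$ a \emph{local} simple object. Let $\widehat\cP_n$ be the category of perverse sheaves all of whose simple constituents, on every open substack of finite type, are restrictions of local ones. Let $\cP_n\subset\widehat\cP_n$ consist of the objects of finite length.
\end{defn}

The functors $h^\dagger$ match the local simple objects and are fully faithful on derived categories. We use them to identify these categories for all $\lambda$. We write $A^\lambda$ for the realization of $A$ on $\cY^\lambda$, and we omit $\lambda$ when it plays no role. Lowering the level is also a fibration in affine spaces, so $\cP_n$ is a Serre subcategory of $\cP_{n+1}$. We put $\cP=\bigcup_n\cP_n$.

\begin{proposition}\label{prop:local}
\leavevmode
\begin{enumerate}
\item Up to shift and twist, $\cL_\mu\cong\ev^*\cL\otimes\IC_{\cY_\mu}$. The functor $\cL\mapsto\cL_\mu$ identifies $\Perv(J_nX)$ with a Serre subcategory of $\Perv(\cY_\mu)$.
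\item A perverse sheaf $A$ lies in $\widehat\cP_n$ if and only if all $\pH^l(i_\mu^*A)$ lie in $\Perv(J_nX)$. In particular $\Delta_\mu(\cL)\in\widehat\cP_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use factorization of Zastava spaces \cite{BFGM}, keeping track of $\ev$. Let $\mathcal{Z}^\eta$ classify a point of $\cY^\lambda$ together with a $B^-$-reduction of $E$ which is transversal to $\kappa t^{-\lambda}$ at $\infty$. We require the colored divisor $D$ on $\mathbb{A}^1$, obtained by pairing $\kappa$ with this reduction, to have degree $\eta$. The map $\mathcal{Z}^\eta\to\cY^\lambda$ is smooth when $\eta-\lambda$ is dominant, because then $H^1(\mathbb{P}^1,\mathfrak{g}/\mathfrak{b}^-)$ vanishes for the twist by the reduction.

Away from $D$, $0$ and $\infty$ there is a unique trivialization of $E$ in which both $\kappa$ and the reduction are standard. Suppose a part of $D$ of degree $\gamma$ is disjoint from the rest and from $0$. Cutting and gluing then identifies $\mathcal{Z}^\eta$, \'etale locally, with $\mathcal{Z}^{\eta-\gamma}\times Z^\gamma$, where $Z^\gamma$ is the usual Zastava space. The projection to the first factor does not change $(E,\varepsilon,\kappa)$ near $0$, so it preserves $\df_0$ and $\ev$.

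Let $y\in\cY_\nu$ have total defect $\gamma$ away from $0$. By \cite{DS}, $E$ has a $B^-$-reduction with $\eta-\lambda-\gamma$ as dominant as we wish. A generic deformation of it is transversal to the saturation of $\kappa$ at $\infty$ and at the defect points. We obtain smooth maps
\[\cY\longleftarrow \mathcal{N}\longrightarrow\cY\times Z^\gamma,\]
compatible with $\df_0$, with $\ev$ and with the defects elsewhere, and a point of $\mathcal{N}$ mapping to $y$ and into $\cY^\circ_\nu\times Z^\gamma$. Intermediate extension commutes with external products. So for every $\mu$ the pullbacks of $\cL_\mu$ and of $\cL_\mu\boxtimes\IC_{Z^\gamma}$ agree.

Taking $\mu=\nu$ gives the formula in (1), and with it exactness. An extension of two sheaves $\cL_\mu$ and $\cL'_\mu$ is the intermediate extension of its restriction to $\cY_\mu^\circ$, and that restriction is pulled back from $J_nX$. This proves (1).

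By the K\"unneth formula, the pullback of $i_\nu^*i_{\mu*}\cL_\mu$ is also an external product with $\IC_{Z^\gamma}$. Its perverse cohomology sheaves are therefore intermediate extensions from $\cY^\circ_\nu$. They are pulled back along every $h$, so on $\cY_\nu^\circ$ they come from $J_nX$. On any open union of finitely many strata, the triangulated category generated by the $i_{\mu!}\cL_\mu$ thus contains the $i_{\mu*}\cL_\mu$. It is then stable under Verdier duality and all the gluing functors. Hence it is stable under perverse truncation and intermediate extension \cite[1.4]{BBD}. The simple objects of its heart are the local ones, which proves (2).
\end{proof}

\section{Fourier functors}

In this section we fix $s$, $\alpha=\alpha_i$ and $Q$, and we construct $\sF_s$.

\subsection{Setup}
Let $\cB^\lambda$ be defined like $\cY^\lambda$, with $G/Q$ in place of $X$ and $(\kappa_j)_{j\ne i}$ in place of $\kappa$. It depends only on $\lambda$ modulo $\ZZ\av$, and its defects lie in $\Lambda/\ZZ\av$. Away from the defects, and in particular near $\infty$, a point $b\in\cB^\lambda$ determines a rank two subbundle of $E\times^GV_i$. We again denote it by $\cV$, and we write $\cV_b$ for its saturation on $\mathbb{P}^1$. Let $\oY^\lambda\to\cB^\lambda$ classify the sections $v$ of $E\times^GV_i$ over $\mathbb{G}_m$ which lie in $\cV$ near $\infty$ and have a pole of order at most $\lambda_i$ there. The stack $\oY^{\lambda-\av}$ is closed in $\oY^\lambda$, and setting $\kappa_i=v$ identifies its complement with $\cY^\lambda$.

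For an integer $N$, let $\cB_N\subset\cB$ be the open substack where $|\df|_j\le N$ for all $j\ne i$, and let $\cY_N$ be its preimage. Let $\cC_N\subset\Perv(\cY_N)$ be generated under extensions by the restrictions of the local simple objects. Like $\cP_n$, it does not depend on $\lambda$. We have $\deg\cV_b=\langle2\omega_i-\alpha,|\df|-\lambda\rangle$, and $2\omega_i-\alpha$ is a nonnegative combination of the $\omega_j$ with $j\neq i$. So $\deg\cV_b$ is bounded above on $\cB_N$.

Let $\cU\subset\cB_N$ be the open substack where $\cV_b$ has no line subbundle of degree greater than $c$. We take $c$ so large that $\cU$ contains all $b$ for which the degrees of the two summands of $\cV_b$ differ by at most $2$. These substacks have finite type, and they exhaust $\cB_N$ as $c$ grows. We say that $\lambda$ is \emph{large} if it runs over a fixed coset of $\ZZ\av$ and $\lambda_i$ is sufficiently large in terms of $\cU$ and the objects under discussion.

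For sections of $\cV$ on the punctured formal disc at $\infty$, let $(v,v')$ be the constant term of the Laurent series $\langle v,v'\rangle$. Let $M^\lambda$ be the module of sections with a pole of order at most $\lambda_i$. By \eqref{eq:torus},
\begin{equation}\label{eq:dual}
(M^\lambda)^\perp=t^{-\langle\alpha,\lambda\rangle-1}M^\lambda.
\end{equation}
For large $\lambda$, the quotient $\cE^\lambda=M^\lambda/(M^\lambda)^\perp$ is therefore a symplectic vector bundle on $\cU$. We will see that expansion at $\infty$ is a closed embedding $\oY^\lambda|_\cU\to\cE^\lambda$. For $A\in\cC_N$ we define
\[I^\lambda A=\text{the intermediate extension of }A^\lambda\text{ along }\cY^\lambda|_\cU\hookrightarrow\cE^\lambda.\]

\begin{theorem}\label{thm:functor}
There are exact endofunctors $\sF_s$ of the categories $\cC_N$ and $\cP_n$, compatible with restriction, with change of level and with Frobenius. For every $\cU$ and all large $\lambda\in2\Lambda+\ZZ\av$ there are natural isomorphisms
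\begin{equation}\label{eq:char}
I^\lambda(\sF_sA)\cong\FT(I^\lambda A).
\end{equation}
\end{theorem}

\subsection{Lattices}
We can cover $\cU$ by finitely many smooth affine charts $S$ of the following kind. There is a monic $p\in t\,k[S][t]$ such that there is no defect on $\{p\ne0\}$, and $\cV$ has a symplectic basis $e_1,e_2$ there. To find one, trivialize $\cV$ near a point of $S\times\infty$ and shrink $S$.

A \emph{lattice} is a finitely generated projective $k[S][t]$-submodule of the sections of $\cV$ on $\{p\ne0\}$ which generates them after inverting $p$. Its orthogonal is the lattice $L^\perp=\{v:\langle v,L\rangle\subset t\,k[S][t]\}$. Put $\Gamma(L)=L\cap M^\lambda$. For given lattices $L\subset L'$ and large $\lambda$, Serre vanishing and Serre duality on $\mathbb{P}^1$ show that $\Gamma(L)$ is a subbundle of $\cE^\lambda|_S$ which surjects onto the leading coefficients $M^\lambda/M^{\lambda-\av}$, and that
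\begin{equation}\label{eq:poisson}
\Gamma(L')/\Gamma(L)=L'/L,\qquad\Gamma(L)^\perp=\Gamma(L^\perp).
\end{equation}
By the residue theorem, the induced pairing is the sum of the residues of $\langle v,v'\rangle dt/t$ at the zeros of $p$. This is our form of Poisson summation.

Take $L=\langle p^ae_1,p^ae_2\rangle$ with $a\gg0$. Every section $v$ satisfying our bound on poles at $0$ then lies in $L^\perp$. The elements of $L$ are regular sections of $E\times^GV_i$ on $\mathbb{A}^1$ which vanish to high order at $0$. Hence $\oY^\lambda|_S$ is the preimage of a closed subscheme, independent of $\lambda$, under
\[\pi:\Gamma(L^\perp)\to L^\perp/L.\]
In particular $\oY^\lambda|_\cU\to\cE^\lambda$ is a closed embedding.

\begin{lemma}\label{lem:lattice}
Fix finitely many local simple objects, and consider the $A\in\cC_N$ having only these constituents. For $a\gg0$ and large $\lambda$, the functor $I^\lambda$ is exact and fully faithful on them, and $I^\lambda A|_S\cong\pi^\dagger A_L$ for a perverse sheaf $A_L$ on $L^\perp/L$. For simple $A$, the sheaf $A_L$ does not depend on $\lambda$.
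\end{lemma}
\begin{proof}
Let $A=\IC(\mu,\cL)$. Adding an element of $L$ to $v$ changes neither the condition $\df_0=\mu$ nor the value of $\ev$. So the locus where $\df_0=\mu$ and $b$ has no defect away from $0$ is the preimage of a locally closed $Y\subset L^\perp/L$, and $\ev$ factors through a smooth map $Y\to J_nX$. In each fiber of $\ev$ on $\pi^{-1}(Y)$, the sections with no zero away from $0$ are dense, because the rank is two and $\lambda$ is large. Let $A_L$ be the intermediate extension from $Y$ of the pullback of $\cL$. Then $I^\lambda A|_S\cong\pi^\dagger A_L$.

The sections with vanishing leading coefficient have codimension two in each fiber of $\pi$. So the $*$- and $!$-restrictions of $I^\lambda A$ to $\oY^{\lambda-\av}$ lie in degrees $-2$ and $2$. By Lemma \ref{lem:restrict} and induction on length, intermediate extension from $\cY^\lambda|_\cU$ to $\cE^\lambda$ is exact on our objects and is bijective on $\Hom$ and $\Ext^1$. Extensions of pullbacks along $\pi$ are again pullbacks. Finally, every constituent has nonzero restriction to $\cY^\lambda|_\cU$, so this restriction is fully faithful.
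\end{proof}

\begin{lemma}\label{lem:ext}
For $A,A'\in\cC_N$ and large $\lambda$, the map $\Ext^1(A,A')\to\Ext^1(I^\lambda A,I^\lambda A')$ is bijective.
\end{lemma}
\begin{proof}
By the preceding proof, it suffices to treat restriction from $\cY_N^\lambda$ to $\cY^\lambda|_\cU$. Let $\cY_{N,m}\subset\cY_N$ be the open substack of finite type where $|\df|_i\le m$. The groups $\Ext^1_{\cY_{N,m}}(A,A')$ are finite-dimensional and independent of $\lambda$. For $m\gg0$ the restriction maps between them are injective, so they stabilize. Fix $m$ in the stable range. The group is then $\Ext^1(A,A')$.

On $\cY^\lambda_{N,m}$ the bundle $\cV_b$ is an extension of a line bundle $\ell_2$ by the saturation $\ell_1$ of $\kappa_i$. The difference $\deg\ell_2-\deg\ell_1=\langle\alpha,\lambda-|\df|\rangle$ is positive for large $\lambda$. Hence $\Ext^1(\ell_2,\ell_1)$ maps smoothly to the stack of rank two bundles. In that stack, the bundles whose summands differ in degree by more than $2$ have codimension at least $2$. For $\lambda'$ sufficiently antidominant, each fiber of $h:\cY_{N,m}^\lambda\to\cY_{N,m}^{\lambda'}$ maps smoothly onto $\Ext^1(\ell_2,\ell_1)$, through the projection of $U$ to the root group of $\alpha$.

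The complement of $\cY^\lambda|_\cU$ therefore has codimension at least $2$ in each such fiber. Since $A$ and $A'$ are pulled back along $h$, Lemma \ref{lem:restrict} shows that restriction from $\cY_N^\lambda$ to $\cY^\lambda_{N,m}\cap\cY^\lambda|_\cU$ is bijective on $\Ext^1$. This restriction factors through $\cY^\lambda|_\cU$ as two injections, so both are bijections.
\end{proof}

\subsection{Changing $\lambda$}
The stack $\cY^\lambda$ lies in the boundary of $\cY^{\lambda+m\av}$. We now check that this is compatible with the identifications made by $h$.

\begin{lemma}\label{lem:change}
Let $\lambda$ be arbitrary, and let $\lambda^+=\lambda+m\av$ be large, with $m\ge1$. For $A\in\cC_N$ there is a natural isomorphism $(I^{\lambda^+}A)|_{\cY^\lambda}\cong A^\lambda[2m](m)$ over $\cU$, compatible with enlarging $\cU$.
\end{lemma}
\begin{proof}
We suppress shifts and twists, which are determined by relative dimensions, and we work over a chart $S$. Let $H\to\cY^\lambda|_S$ classify the elements $u\in L\cap M^{\lambda^+}$ whose leading coefficient is linearly independent of that of $\kappa_i$. This map is smooth and surjective with connected fibers. Define
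\[g:H\times\mathbb{A}^1\to\oY^{\lambda^+},\qquad(\kappa_i,u,z)\mapsto\kappa_i+zu.\]
Since $\pi g$ does not depend on $z$, we have $g^*I^{\lambda^+}A=C\boxtimes\Ql$, where $C$ is the pullback of $(I^{\lambda^+}A)|_{\cY^\lambda}$ to $H$.

The series $\langle\kappa_i+zu,u\rangle=\langle\kappa_i,u\rangle$ is invertible on the punctured disc at $\infty$. By (H2), the same family therefore defines a map $f:H\times\mathbb{A}^1\to\cY^{\lambda'}$ for $\lambda'$ sufficiently antidominant. It equals $hg$ where $z\neq0$, and where $z=0$ it is the smooth map $H\to\cY^\lambda\to\cY^{\lambda'}$. By the fiberwise criterion, $(f,z):H\times\mathbb{A}^1\to\cY^{\lambda'}\times\mathbb{A}^1$ is smooth on a neighborhood of $H\times0$.

On this neighborhood, $f^*A^{\lambda'}$ is perverse and is the intermediate extension from $z\ne0$. Where $z\neq0$ it equals $C\boxtimes\Ql$. Thus $C$ is perverse, and $f^*A^{\lambda'}\cong C\boxtimes\Ql$ on the whole neighborhood. Setting $z=0$ gives the required isomorphism on $H$, and it descends to $\cY^\lambda|_S$ by full faithfulness. The construction commutes with changing the chart and with shrinking $L$. So these isomorphisms of perverse sheaves glue.
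\end{proof}

Let $\red$ denote $\red_{M^\lambda/(M^\lambda)^\perp}[-2](-1)$, a functor from complexes on $\cE^{\lambda+\av}$ to complexes on $\cE^\lambda$. It commutes with $\FT$ by (F2). By Lemma \ref{lem:lattice}, $\red I^{\lambda+\av}A$ is locally a pullback along $\pi$, so it is an intermediate extension from $\cY^\lambda$. Lemma \ref{lem:change} then gives natural isomorphisms
\begin{equation}\label{eq:trans}
\red I^{\lambda+\av}A\cong I^\lambda A\qquad(\lambda\text{ large}).
\end{equation}

\subsection{Simple objects}\label{sec:simple}
For $\mu\in\Lambda$, let $\cU_\mu\subset\cU$ be the locus where $b$ has defect $\mu$ modulo $\ZZ\av$ at $0$ and no other defect. It is open in the closed locus $\df_0\ge\mu$ of $\cU$. Over $\cU_\mu$ the $\cV_b$ form a vector bundle on $\mathbb{P}^1$. Let $L_\mu$ be the lattice of its sections over $\mathbb{G}_m$ having order at least $\mu_i$ at $0$. By \eqref{eq:torus},
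\begin{equation}\label{eq:star}
(t^nL_\mu)^\perp=L_{\mu^*},\qquad\text{where }\mu^*=s\mu+(1-n)\av.
\end{equation}
Both $L_\mu/t^nL_\mu$ and $L_{\mu^*}/t^nL_{\mu^*}$ are the pullback of $J_n\cV$ under the evaluation map $\cU_\mu\to J_n(G/Q)$. This map is smooth with connected fibers, since these are open in stacks of torsors under forms of $Q$. The pairing between the two quotients is the coefficient of $t^{n-1}$ in $\langle\ ,\ \rangle$. We use this form to define $\FT$ on $J_n\cV$.

Let $\cL\in\Perv(J_nX)$ be simple, and let $\mathcal{M}$ be the Fourier transform of its intermediate extension to $J_n\cV$. Let $e\in[0,n]$ be maximal such that $\mathcal{M}$ is supported on $t^eJ_n\cV$. Multiplication by $t^e$ maps $J_nX$ smoothly, with connected fibers, onto an open subset of $t^eJ_n\cV$ which meets the support of $\mathcal{M}$. The pullback $\cL'=(t^e)^\dagger\mathcal{M}$ is therefore simple.

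\begin{lemma}\label{lem:simple}
For large $\lambda$ we have $\FT\big(I^\lambda\IC(\mu,\cL)\big)\cong I^\lambda\IC(\mu^*+e\av,\cL')$.
\end{lemma}
\begin{proof}
Both sides are intermediate extensions of their restrictions over $\cU_\mu$. There $I^\lambda\IC(\mu,\cL)$ has type $\Gamma(L_\mu)/\Gamma(t^nL_\mu)$, and it is pulled back from the intermediate extension of $\cL$ to $J_n\cV$. By (F1), \eqref{eq:poisson} and \eqref{eq:star}, its transform is the pullback of $\mathcal{M}$ to $\Gamma(L_{\mu^*})$. This is a simple perverse sheaf supported on $\Gamma(L_{\mu^*+e\av})$. On the open part $\cY^\circ_{\mu^*+e\av}$ of that bundle it equals $\ev^\dagger\cL'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:functor}}
First let $\lambda\in\ZZ\av$ and fix $\cU$. Let $\mathcal{G}$ be the category of germs, as $\lambda$ becomes large, of families $C^\lambda\in\Perv(\cE^\lambda)$ with isomorphisms $\red C^{\lambda+\av}\cong C^\lambda$. The functor $\FT$ acts on $\mathcal{G}$. By Lemma \ref{lem:lattice} and \eqref{eq:trans}, the $I^\lambda$ define a fully faithful exact functor $I:\cC_N\to\mathcal{G}$.

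Its image is closed under extensions. Indeed, let $C$ be an extension of $IA$ by $IA'$. By Lemma \ref{lem:ext}, each $C^\lambda$ is $I^\lambda$ of an extension $C_\lambda$ of $A$ by $A'$. By full faithfulness of $I^\lambda$, the transition maps of $C$ come from isomorphisms $C_{\lambda+\av}\cong C_\lambda$. So $C$ lies in the image of $I$.

By Lemma \ref{lem:simple}, $\FT$ takes $I$ of a simple object to $I$ of a simple object; by Schur's lemma, the isomorphisms can be rescaled successively so as to respect the transition maps. Hence $\FT$ preserves the image of $I$, and we define
\[\sF_s=I^{-1}\circ\FT\circ\,I.\]
The construction is local on $\cB$, it is defined over $\Fq$, and it commutes with raising the level. So $\sF_s$ is independent of $\cU$ and is compatible with restriction, Frobenius and change of level. For $A\in\cP_n$ the sheaves $\sF_s(A|_{\cY_N})$ glue, and by Lemma \ref{lem:simple} the result lies in $\cP_n$ and has the same length as $A$.

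It remains to treat the other cosets. Let $\gamma$ be dominant with $\langle\alpha,\gamma\rangle=0$. Then $t^\gamma$ centralizes the factor $SL_2$ of $Q$, so the construction of (H1) applies to $Q$. It gives a fibration in affine spaces $\cB^{\lambda+\gamma}\to\cB^\lambda$, under which $\cY^\lambda\subset\oY^\lambda\to\cE^\lambda$ pulls back to the corresponding diagram for $\lambda+\gamma$. Thus \eqref{eq:char} holds for the coset of $\lambda$ if and only if it holds for that of $\lambda+\gamma$. Such $\gamma$ generate the kernel of $\alpha$ on $\Lambda$, which contains $2\lambda-\langle\alpha,\lambda\rangle\av$ for every $\lambda$. This gives all cosets meeting $2\Lambda$. \qed

\begin{example}
Let $n=1$ and let $\cL$ be constant. Then $\mathcal{M}$ is supported on the zero section, so $\sF_s\IC(\mu,\cL)=\IC(s\mu+\av,\cL)$. For $SL_2$ this expresses the fact that $\Phi_s$ takes the indicator function of $\cO^2$ to $q$ times that of $t\cO^2$.
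\end{example}

\section{The braid relations}

In this section we finish the proof of Theorem \ref{thm:A}. Fix simple reflections with $s_l\cdots s_1=1$, and put $\Psi=\sF_{s_l}\cdots\sF_{s_1}$. We must show that $\Psi\cong\mathrm{id}$. Jets in this section are taken at $\infty$, in the parameter $t^{-1}$.

\subsection{Regular characters}
Let $r\ge1$. The group $\mathfrak{t}=\ker(J_{r+1}T\to J_rT)$ acts on $J_{r+1}X$ and on each $J_{r+1}\cV$. A linear form $\chi$ on $\mathfrak{t}$ defines an Artin-Schreier sheaf. Let $\Av^\chi$ be $!$-convolution with it. We call $\chi$ \emph{regular} if it is nonzero on every coroot. Such forms exist because $G$ is simply connected.

Give $J_{r+1}\cV$ the symplectic form equal to the coefficient of $t^{-r}$ in $\langle\ ,\ \rangle$. With $j:J_{r+1}X\to J_{r+1}\cV$ the inclusion, put $F^{(r)}_s=j^*\FT j_!$. The coroot line of $\alpha$ in $\mathfrak{t}$ fixes the complement of $j$ pointwise. So for regular $\chi$ every $\chi$-equivariant complex vanishes on this complement. In particular $j_!=j_*$ on such complexes. By \eqref{eq:torus}, $\FT\Av^\chi\cong\Av^{s\chi}\FT$. Thus $F_s^{(r)}$ takes $\chi$-equivariant simple perverse sheaves to $s\chi$-equivariant simple perverse sheaves.

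\begin{lemma}\label{lem:finitebraid}
For regular $\chi$ we have $F^{(r)}_{s_l}\cdots F^{(r)}_{s_1}\Av^\chi\cong\Av^\chi$. The same holds after taking the product with any variety of parameters.
\end{lemma}
\begin{proof}
Both sides are given by $J_{r+1}G$-equivariant kernels. This group acts transitively on $J_{r+1}X$ with connected unipotent stabilizer. So it suffices to compare the values on the skyscraper sheaf at the base point. Up to a common shift, both values are simple perverse sheaves, defined over a finite field.

Over any finite extension $\mathbb{F}$ of that field, view their trace functions as functions on $X(\mathbb{F}[[t^{-1}]])$. On $\chi$-equivariant functions, $F_s^{(r)}$ induces the operator $\Phi_s$ for the local field $\mathbb{F}((t^{-1}))$ and the character given by the coefficient of $t^{-r}$. By Theorem \ref{thm:BK}, the two trace functions agree for all $\mathbb{F}$. Hence the two simple sheaves are isomorphic \cite[1.1.2]{La}.
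\end{proof}

\subsection{Expansion at infinity}
Let $\cY^\lambda_{\mathrm{triv}}\subset\cY^\lambda$ be the open locus where $E$ is trivial. There the value of $\varepsilon$ at $t=0$ extends uniquely to a trivialization of $E$, and the rest of $\varepsilon$ is a point of $R=\ker(J_nG\to G)$. Taking the jet of $\kappa t^{-\lambda}$ defines $\epsilon:\cY^\lambda_{\mathrm{triv}}\to R\times J_{r+1}X$. For $A\in\cP_n$ put
\[\Theta^{\lambda,\chi}(A)=\Av^\chi\epsilon_!\big(A^\lambda|_{\cY^\lambda_{\mathrm{triv}}}\big).\]

\begin{lemma}\label{lem:theta}
Let $\lambda\in2\Lambda$, let $\chi$ be regular, and put $\lambda'=s\lambda+r\av$. On any finite set of objects there is a natural isomorphism, up to a shift and twist independent of $A$,
\[\Theta^{\lambda',s\chi}(\sF_sA)\cong F_s^{(r)}\Theta^{\lambda,\chi}(A).\]
\end{lemma}
\begin{proof}
Choose $\cU$ containing the locus $\cB_{\mathrm{triv}}$ where $E$ is trivial, and choose a large $\lambda^+\in\lambda+\ZZ\av$. By \eqref{eq:dual}, the subquotients $M^\lambda/t^{-r-1}M^\lambda$ and $M^{\lambda'}/t^{-r-1}M^{\lambda'}$ of $\cE^{\lambda^+}$ are dual as in (F2). Over $\cB_{\mathrm{triv}}$ both are pulled back from $J_{r+1}\cV$, and their pairing is the one defining $F^{(r)}_s$.

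Apply (F2) to \eqref{eq:char} for $\lambda^+$, and push forward along $\cB_{\mathrm{triv}}\to R\times J_{r+1}(G/Q)$. We find that $\FT$ on $R\times J_{r+1}\cV$ takes the pushforward of $(I^{\lambda^+}A)|_{\oY^\lambda}$ to the pushforward of $(I^{\lambda^+}\sF_sA)|_{\oY^{\lambda'}}$. After applying $\Av^\chi$ and $\Av^{s\chi}$ respectively, both are extended by zero from $R\times J_{r+1}X$. The preimages of this open set are $\cY^\lambda_{\mathrm{triv}}$ and $\cY^{\lambda'}_{\mathrm{triv}}$. Lemma \ref{lem:change} identifies the restrictions there with $A^\lambda$ and $(\sF_sA)^{\lambda'}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
By Lemma \ref{lem:compact}, we may restrict to a finite set of objects $A\in\cP_n$. Choose $\lambda\in2\Lambda$ with $\lambda-\mu$ dominant for all constituents $\IC(\mu,\cL)$ of the $A$ and the $\Psi A$. Then $\cY^{\lambda,\circ}_\mu\to\Bun_G$ is smooth, so its image contains the open dense locus of trivial bundles. By $J_nG$-equivariance, $\cY^\lambda_{\mathrm{triv}}$ meets every fiber of $\ev$ on $\cY^{\lambda,\circ}_\mu$. No constituent therefore vanishes on $\cY^\lambda_{\mathrm{triv}}$, and restriction to it is fully faithful on our objects.

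On their supports, the components of $\kappa t^{-\lambda}$ are polynomials in $t^{-1}$ of bounded degree. Choose an even $r$ exceeding this bound. The support then embeds in $R\times J_rX$, so its product with $\mathfrak{t}$ embeds in $R\times J_{r+1}X$. Consequently $\epsilon^*\Theta^{\lambda,\chi}(A)$ recovers $A^\lambda|_{\cY^\lambda_{\mathrm{triv}}}$, and the same holds for $\Psi A$.

The maps $\lambda\mapsto s\lambda+r\av=s(\lambda-r\rho^\vee)+r\rho^\vee$ define an action of $W$ on $2\Lambda$. So $l$ applications of Lemma \ref{lem:theta} return us to the pair $(\lambda,\chi)$. Together with Lemma \ref{lem:finitebraid} they give
\[\Theta^{\lambda,\chi}(\Psi A)\cong F^{(r)}_{s_l}\cdots F^{(r)}_{s_1}\Theta^{\lambda,\chi}(A)\cong\Theta^{\lambda,\chi}(A),\]
naturally and up to a shift. Hence $\Psi A$ and $A$ are naturally isomorphic on $\cY^\lambda_{\mathrm{triv}}$; the shift vanishes because both are perverse. By full faithfulness, $\Psi\cong\mathrm{id}$ on our finite set. The case $l=2$ shows that each $\sF_s$ is an equivalence. \qed

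\section{The Schwartz space of the basic affine space}

In this section we pass from sheaves to functions and prove Theorem \ref{thm:B}.

\subsection{Trace functions}
Let $A\in\cP_n$ have a Weil structure, and let $x\in X(\cO)t^\mu$. Choose $y\in\cY^{\lambda,\circ}_\mu(\Fq)$ with $\ev(y)\equiv xt^{-\mu}$ modulo $t^n$, and put
\[f_A(x)=(-q^{1/2})^{\langle2\rho,\lambda\rangle+n\dim G}\operatorname{tr}(\mathrm{Fr},A^\lambda_y).\]
By Proposition \ref{prop:local} this does not depend on $y$. The normalization makes it independent of $\lambda$ and $n$.

\begin{proposition}\label{prop:trace}
On each fiber of $X(\cK)\to(G/Q)(\cK)$, the function $f_A$ extends to a Schwartz function on the plane, and $f_{\sF_sA}=\Phi_sf_A$.
\end{proposition}
\begin{proof}
We may assume that $A$ is geometrically simple. Up to $K_n$, each such plane is $\cV_b\otimes\cK$ for some $b\in\cU_\mu(\Fq)$, with suitable $\cU$ and $\mu$. Choose a chart over $\Fq$ with a rational point above $b$, and a lattice $L$ as in Lemma \ref{lem:lattice} for both $A$ and $\sF_sA$. At this point $L^\perp/L$ is a product of local factors indexed by the zeros $z$ of $p$. Let $\phi_A$ be the trace function of $A_L$ on it. It vanishes unless the components at all $z\ne0$ are regular sections of $\cV_b$.

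A section $v$ of $\cV_b$ over $\mathbb{G}_m$ with a pole of large order at $\infty$ gives a point of some $\cY^\lambda$. Its defects away from $0$ are multiples of $\av$. The Zastava spaces $Z^{m\av}=\mathbb{A}^{2m}$ are smooth. So Proposition \ref{prop:local} gives $\phi_A(v)=cf_A(v)$, where $c\ne0$ depends only on the chart and on $L$. Such $v$ approximate arbitrary local sections at the zeros of $p$. Hence $f_A$ is Schwartz on the plane, and
\[\phi_A=c\,f_A\otimes\bigotimes_{z\neq0}\mathbf{1}_{\cV_b\otimes\cO_z}.\]
The same holds for $\sF_sA$. By \eqref{eq:char}, \eqref{eq:poisson} and (F1), $\phi_{\sF_sA}$ is the Fourier transform of $\phi_A$. The lattices $\cV_b\otimes\cO_z$ are self-dual for $z\ne0$, so the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
For $x\in J_nX$, the condition $\kappa t^{-\mu}\equiv x$ modulo $t^n$ is closed on $\cY_{\ge\mu}$. So for the skyscraper sheaf $\delta_x$ we have
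\begin{equation}\label{eq:delta}
\IC(\mu,\delta_x)=i_{\mu!}(\delta_x)_\mu=\Delta_\mu(\delta_x).
\end{equation}
For rational $x$, the trace functions of these sheaves are nonzero multiples of the indicator functions of the $K_n$-orbits, and they span $\cS_c^{K_n}$. By Lemma \ref{lem:simple} and \eqref{eq:char}, the $\sF_s$ permute the local simple Weil objects which are pure of weight zero. By Proposition \ref{prop:trace}, the $\Phi_s$ permute their trace functions. The span of these functions therefore contains $\cS^{K_n}=\sum_w\Phi_w\cS_c^{K_n}$.

It remains to show that every $f_A$ lies in $\cS$. Let $\mathbb{C}[\Lambda]$ act on functions by $(e^\nu f)(x)=q^{\langle\rho,\nu\rangle}f(xt^{-\nu})$. By \eqref{eq:torus}, $\Phi_se^\nu=e^{s\nu}\Phi_s$. Let $\cS'$ be the $\mathbb{C}[\Lambda]$-span of the $f_A$ with $A\in\cP_n$. The fiberwise transforms $\Phi_s$ are involutions of $\cS'$, and they agree with the unitary operators on $\cS'\cap L^2$. Define $\Phi_w$ on $\cS'$ by a reduced word. For $f\in\cS'$ let $\sigma(f)\subset\Lambda$ be the set of strata on which $f$ is not identically zero. This set is bounded below.

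Let $f_\mu$ be the restriction of $f$ to the stratum $\mu$. On each fiber it is supported on $L_\mu$ and invariant under $t^nL_\mu$, where we now complete the lattices at $0$. By \eqref{eq:star}, $\Phi_sf_\mu$ is supported on $L_{\mu^*}$ and constant on $t^nL_{\mu^*}$. On a fiber, the operator $1-q^{-1}e^{\av}$ sends $\phi(v)$ to $\phi(v)-\phi(t^{-1}v)$. Summing over $\mu$ we obtain
\[\sigma\big((1-q^{-1}e^{\av})\Phi_sf\big)\subset s\,\sigma(f)+\{1-n,\dots,1\}\av.\]
Put $P=\prod_{\beta>0}(1-q^{-1}e^{\beta^\vee})$. Iterating along a reduced word for the longest element $w_0$ shows that $\sigma(P\Phi_{w_0}f')$ is contained in the sum of $w_0\sigma(f')$ and a finite set. Take $f'=\Phi_{w_0}^{-1}f$. Then $\sigma(Pf)$ is bounded above as well as below, so
\[P\cS'\subset\cS_c.\]
Applying $\Phi_w$ gives $w(P)\cS'\subset\Phi_w\cS_c$.

For every $z\in\Hom(\Lambda,\mathbb{C}^\times)$ there is a positive system of coroots on which $|z|\le1$. So the $w(P)$ have no common zero, and they generate the unit ideal of $\mathbb{C}[\Lambda]$. Hence $\cS'\subset\sum_w\Phi_w\cS_c=\cS$. \qed

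\section{Standard objects}\label{sec:std}

In this section we bound the stalks of the transforms of standard objects and prove Theorem \ref{thm:C}. For $A\in\widehat\cP_n$ and $1\le m\le\infty$, put
\[\Sigma_m(A)=\{\mu:\ \pH^{-l}(i_\mu^*A)\ne0\text{ for some }0\le l<m\}.\]
Every minimal $\mu$ with $i_\mu^*A\neq0$ lies in $\Sigma_1(A)$, and $\Sigma_1$ can only shrink on passing to a quotient. We also have $\Sigma_2(\Delta_\mu(\cL))\subset\{\mu\}$.

\begin{lemma}\label{lem:cone}
Suppose that $\Sigma_m(A)$ meets each coset of $\ZZ\av$ in a finite set. Then $A|_{\cY_N}\in\cC_N$ for all $N$, so that $\sF_sA$ is defined on every $\cY_N$, and
\[\Sigma_m(\sF_sA)\subset s\,\Sigma_m(A)+\ZZ_{\ge1-n}\av.\]
\end{lemma}
\begin{proof}
Only finitely many strata indexed by $\Sigma_1(A)$ meet $\cY_N$. Choose $d$ so that they lie in the open substack $j:\{(\df_0)_i\le d\}\to\cY_N$. The cokernel of $\pH^0j_!j^*A\to A$ has no minimal stratum, so it vanishes. The sheaf $j^*A$ involves finitely many strata and so has finite length.

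By right exactness, it suffices to show that $\pH^0j_!j^*C$ has finite length when $C$ is local and simple. By Lemma \ref{lem:lattice}, on each chart this sheaf is the pullback of a perverse sheaf on $L^\perp/L$ which does not depend on $\lambda$. Its length on $\cY^\lambda|_\cU$ is therefore bounded independently of $\lambda$. Its constituents are local by Proposition \ref{prop:local}, and each of them is nonzero on $\cY^\lambda|_\cU$ for large $\lambda$. This proves the first assertion.

Fix a coset of $\ZZ\av$, and let $C$ be the $*$-restriction of $I^\lambda A$ over the corresponding $\cU_\mu$. The corresponding restriction of $I^\lambda\sF_sA$ is $\FT(C)$. Bounds on degrees can be checked on $\cY^\lambda$, because these complexes are locally pullbacks along $\pi$. If the coset misses $\Sigma_m(A)$, then $C$ lies in degrees $\le-m$, and so does $\FT(C)$. (For $m=\infty$ this means that they vanish.)

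Otherwise let $\mu$ be the largest element of $\Sigma_m(A)$ in the coset, and let $j$ now denote the open set where $\operatorname{ord}_0v\le\mu_i$. The cone of $j_!j^*C\to C$ lies in degrees $\le-m$. By Proposition \ref{prop:local}, applied stratum by stratum, $j_!j^*C$ is invariant under translation by $\Gamma(t^nL_\mu)$. For $l<m$, the sheaf $\pH^{-l}C$ is a quotient of $\pH^{-l}j_!j^*C$, so it is invariant too. By (F1) and \eqref{eq:star}, $\pH^{-l}\FT(C)$ is supported on $\Gamma(L_{\mu^*})$. This is the required bound.
\end{proof}

For $w\in W$, let $R_w$ be the set of positive coroots made negative by $w^{-1}$. If $sw>w$, then $\av\notin R_w$ and $R_{sw}=sR_w\cup\{\av\}$. In that case $\ZZ_{\ge0}R_w$ meets each coset of $\ZZ\av$ in a finite set, since every element of $R_w$ involves another simple coroot. Applying the $\sF_s$ successively along a reduced word, we obtain the following.

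\begin{corollary}\label{cor:cone}
If $A\in\widehat\cP_n$ and $\Sigma_m(A)\subset\{\mu\}$, then $\sF_wA\in\widehat\cP_n$ is defined, and
\[\Sigma_m(\sF_wA)\subset w\mu+\sum_{\beta^\vee\in R_w}\ZZ_{\ge1-n}\beta^\vee.\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\IC(\nu,\mathcal{M})$ be a constituent of $\Delta_\mu(\cL)$, so that $\nu\ge\mu$. Its image under $\sF_{w_0}$ is a constituent $\IC(\nu',\mathcal{M}')$ of $\sF_{w_0}\Delta_\mu(\cL)$. By Corollary \ref{cor:cone}, $\nu'$ is bounded below. By Lemma \ref{lem:simple}, $\nu'-w_0\nu$ lies in a finite set depending only on $n$. So $\nu$ is also bounded above. Only finitely many $\nu$ occur, and each contributes finitely many constituents.
\end{proof}

\section{The Kazhdan-Laumon category}

In this section $n=1$, and we prove Theorem \ref{thm:D}.

\subsection{Preliminaries from \cite{KL} and \cite{P}}
With $j:X\to\cV$ the inclusion, put $F_{s,!}=j^*\FT j_!$. These right $t$-exact functors satisfy the braid relations, so they define functors $F_{w,!}$, with perverse truncations $\pF_{w,!}$. There are associative morphisms $\pF_{w,!}\pF_{y,!}\to\pF_{wy,!}$ \cite[Theorem 5.2.1]{P}. They are isomorphisms when lengths add. For $w=y=s$ the morphism is induced by $j_!j^*\to\mathrm{id}$ and Fourier inversion. An object of $\cA$ is a tuple $(A_w)_{w\in W}$ in $\Perv(X)$ with compatible maps $\pF_{y,!}A_w\to A_{yw}$. An element $y\in W$ acts by $(A_w)\mapsto(A_{wy})$.

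We use the recognition theorem \cite[Theorem 1.2.1]{P}. Suppose that an abelian category has finitely many exact functors $j_w^*$ which jointly detect zero objects, with left adjoints satisfying $j_w^*j_{w!}=\mathrm{id}$. Then it is the category glued along the functors $j_w^*j_{y!}$, with the structure morphisms
\[\nu_{w,y,z}:j_w^*j_{y!}\,j_y^*j_{z!}\to j_w^*j_{z!}\]
given by the counits.

On objects supported on $\cY_{\ge0}$, we regard $i_0^*$ as an exact functor to $\Perv(X)$. By Theorem \ref{thm:C}, it has the left adjoint $\Delta_0$.

\subsection{The gluing functors}
Suppose that $A$ and $\sF_sA$ are supported on $\cY_{\ge0}$. Over $\cU_0$, the restriction of $I^\lambda A$ to the open set $v(0)\ne0$ is the pullback of $i_0^*A$. Adjunction gives a map to $I^\lambda A$ from the pullback of $\pH^0j_!i_0^*A$ under $\Gamma(L_0)\to L_0/tL_0\to\cV$. Apply $\FT$, use \eqref{eq:star} with $0^*=0$, and restrict to $\cY_0^\circ$. We obtain a natural map
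\[\theta_s:\pF_{s,!}(i_0^*A)\to i_0^*\sF_sA.\]
If $\Sigma_2(A)\cap\ZZ\av\subset\{0\}$, the adjunction map is an isomorphism, and hence so is $\theta_s$. If the same holds for $\Sigma_\infty(A)$, then no truncation is needed, and $F_{s,!}(i_0^*A)$ is perverse.

\begin{proposition}\label{prop:gluing}
For $\cL\in\Perv(X)$ we have $\Delta_0(\cL)\in\cP_+$, and $\theta_s$ is an isomorphism on $\sF_w\Delta_0(\cL)$ whenever $sw>w$. Hence $i_0^*\sF_w\Delta_0\cong\pF_{w,!}$. If $i_{0!}\cL_0$ is perverse, then so is $F_{w,!}\cL$.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:cone}, $\Sigma_2(\sF_w\Delta_0\cL)\subset\ZZ_{\ge0}R_w$. This cone consists of elements $\ge0$, and it meets $\ZZ\av$ only in $0$ when $sw>w$. For the last assertion use $\Sigma_\infty$ in place of $\Sigma_2$.
\end{proof}

To identify the glued category we must also compare the structure morphisms. The next lemma shows that they are unique up to scalars.

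\begin{lemma}\label{lem:rigid}
Every natural endomorphism $\zeta$ of $\pF_{w,!}$ is a scalar.
\end{lemma}
\begin{proof}
Let $u:X^\circ\to X$ be a translate of the big cell. The locus $\ev^{-1}(X^\circ)$ is the nonvanishing locus of a function on $\cY_{\ge0}$. So $i_{0!}(u_!M)_0$ is perverse for all $M\in\Perv(X^\circ)$. By Proposition \ref{prop:gluing}, the functors
\[D(M)=\sF_w\Delta_0(u_!M),\qquad E(M)=i_0^*D(M)=F_{w,!}u_!M\]
are exact. The functor $F_{s,!}$ kills no nonzero complex, since a complex on $\cV$ which is constant along the fibers and vanishes on the zero section is zero. Hence $E$ kills no nonzero object. By \eqref{eq:delta}, $D(\delta_x)$ and $E(\delta_x)$ are simple. So $\zeta$ acts on $E(\delta_x)$ by a scalar $c(x)$.

Call $M$ \emph{special} if its cosocle is supported on a finite set $Z$, and no $\delta_x$ with $x\in Z$ is a constituent of its radical $M'$. We claim that if $M$ is special and $c(x)=c$ on $Z$, then $\zeta=c$ on $E(M)$. The simple quotients of $D(M)$ are the $D(\delta_x)$ with $x\in Z$. Let $C$ be a simple quotient of $E(M)$. The image of $D(M)\to\pH^0i_{0*}C_0$ restricts to $C$ and has some $D(\delta_x)$ as a quotient, so $C=E(\delta_x)$. But $E(\delta_x)$ is not a constituent of $E(M')$, because $D(\delta_x)$ is not a constituent of $D(M')$. The image of $\zeta-c$ is a quotient of $E(M)$ contained in $E(M')$, so it is zero.

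Given $x,x'\in X^\circ$, let $C$ be the constant perverse sheaf on a smooth connected closed curve through both. The nonsplit extension of $\delta_x$ by $C$ is special, so $\zeta=c(x)$ on $E(C)\ne0$. The same holds for $x'$. Thus $c(x)=c$ is constant.

Next let $Y\subset X^\circ$ be a smooth connected affine subvariety of dimension $d$, and let $M$ be a lisse perverse sheaf on $Y$. Then $M$ embeds in its $*$-extension from the complement of $d$ general hyperplane sections. These sections cross normally. The constituents of the extension are lisse on their intersections, and its cosocle is the whole part supported at the $d$-fold intersection points. Its $!$-extension to $X^\circ$ is therefore special. So $\zeta=c$ on $E$ of the $!$-extension of $M$.

Every perverse sheaf $M$ on $X^\circ$ is a subquotient of a sum of such $!$-extensions. To see this, choose a function $f$ such that $M$ is lisse on a smooth support over $\{f\ne0\}$, and $\{f=0\}$ meets the support in smaller dimension. By Beilinson's gluing \cite{Be}, $M$ is a subquotient of the sum of its vanishing cycles and the maximal extension of $M|_{f\ne0}$. The latter is a subquotient of the $!$-extension of $M|_{f\neq0}$ tensored with a unipotent local system. We conclude by induction on the dimension of the support.

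Since $E$ is exact, $\zeta=c$ on every $E(M)$. Any two translates of the big cell meet, so $c$ is the same for all of them. Every $\cL\in\Perv(X)$ is a quotient of a finite sum of sheaves $u_!u^*\cL$, and $\pF_{w,!}$ is right exact. Thus $\zeta=c$.
\end{proof}

\subsection{An equivalence of categories}
\begin{proof}[Proof of Theorem \ref{thm:D}]
The categories $\cT\subset\cP_+$ are Serre subcategories, and by Theorem \ref{thm:A} they are stable under the $\sF_w$. Put
\[j_w^*=i_0^*\sF_w,\qquad j_{w!}=\sF_w^{-1}\Delta_0.\]
By Proposition \ref{prop:gluing}, these are adjoint functors between $\cP_+$ and $\Perv(X)$. The functor $\Hom(j_{w!}\cL,-)=\Hom(\cL,j_w^*-)$ inverts maps whose kernel and cokernel lie in $\cT$, so the adjunctions descend to $\cP_+/\cT$. The recognition theorem applies to this quotient, and $j_w^*j_{y!}\cong\pF_{wy^{-1},!}$. Fix such isomorphisms. Let $\nu$ denote the resulting structure morphisms, and $\nu^{KL}$ those of Kazhdan and Laumon.

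We claim that $\nu_{w,y,z}=c(w,y,z)\nu^{KL}_{w,y,z}$ with nonzero scalars $c(w,y,z)$. By naturality of $\theta_s$ and Lemma \ref{lem:rigid}, the morphism $\nu_{sy,y,z}$ is a nonzero multiple of $\theta_s$ evaluated on $\sF_{yz^{-1}}\Delta_0$. If $syz^{-1}>yz^{-1}$, it is an isomorphism, as is $\nu^{KL}_{sy,y,z}$, and the claim follows from Lemma \ref{lem:rigid}. If $z=sy$, it is a multiple of $\theta_s$ on $\sF_s\Delta_0(\cL)$. Over $\cU_0$ the sheaf $I^\lambda\sF_s\Delta_0(\cL)$ is the pullback of $\FT(\pH^0j_!\cL)$. So this $\theta_s$ is, by its definition, the Kazhdan-Laumon morphism $\pF_{s,!}\pF_{s,!}\to\mathrm{id}$ up to a scalar.

If $syz^{-1}<yz^{-1}$, associativity for $(sy,y,sy,z)$ expresses $\nu_{sy,y,z}$ through these two cases. In general choose $s$ with $swy^{-1}<wy^{-1}$. Then $\nu_{w,sw,y}$ is an isomorphism, and associativity for $(w,sw,y,z)$ proves the claim by induction on the length of $wy^{-1}$.

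The object $j_{z!}\delta_x$ is simple, and no $j_y^*$ kills it. So every counit is surjective on it, and the composites occurring in the associativity identities are nonzero. Comparing these identities for $\nu$ and $\nu^{KL}$ on $(w,y,z,e)$ gives
\[c(w,y,z)=\frac{b(w,y)\,b(y,z)}{b(w,z)},\qquad b(w,y)=c(w,y,e).\]
After rescaling our isomorphisms by $b$, we have $\nu=\nu^{KL}$. This proves that $A\mapsto(j_w^*A)_w$ is an equivalence $\cP_+/\cT\cong\cA$.

We have $j_w^*\sF_y\cong j_{wy}^*$, so $\sF_y$ and translation by $y$ give the same components. By adjunction, their structure maps correspond to two systems of isomorphisms $\pF_{wz^{-1},!}\cong j_{wy}^*j_{zy!}$. By Lemma \ref{lem:rigid} these differ by scalars $a(w,z)$, and compatibility with $\nu^{KL}$ gives $a(w,z)a(z,e)=a(w,e)$. Rescaling the $w$th component by $a(w,e)$ identifies the two functors.

Finally, every object of $\cP_+/\cT$ is the cokernel of a map between finite sums of objects $j_{w!}\cL$. Maps out of such sums are the same in $\cP_+$ and in $\cP_+/\cT$. Taking the cokernel in $\cP_+$ therefore defines a left adjoint of the quotient functor. It is fully faithful, as is any adjoint of a localization, and its image is the subcategory described in the theorem.
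\end{proof}

\end{document}
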